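\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{times,fullpage,booktabs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{A\arabic{hyp}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Xb}{\overline{X}}

\begin{document}

\title{On the weak convergence rate of the exponential Euler scheme:\\
a short proof without flow derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a one-dimensional SDE with superlinear drift and diffusion
coefficient $\sigma x^\alpha$, $\alpha>1$, and give a short proof of the theorem
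of Bossy, Jabir and Mart\'inez that its exponential Euler scheme has weak order
one. The semigroup of the SDE commutes with its generator, so the time
derivatives of the solution to the Kolmogorov PDE are controlled by moments
alone. Four space derivatives then follow from the mean value theorem. No
derivative of the flow, change of measure or exponential moment is involved.
The rate is obtained under weaker hypotheses than the original ones.
\medskip

\noindent{\it Keywords. Stochastic differential equation, Exponential Euler
scheme, Superlinear coefficients, Weak error, Kolmogorov equation.}
\end{abstract}

\section{Introduction}\label{sec:intro}

Weak error estimates for time discretizations of stochastic differential
equations (SDEs) classically rest on bounds for four space derivatives of the
solution to the Kolmogorov PDE (Talay and Tubaro~\cite{TT}). When the drift and
the diffusion both grow superlinearly, these bounds are the main obstacle. In
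this paper, we obtain them by elementary means for the equation
\begin{equation}\label{eq:SDE}
dX_t=b(X_t)\,dt+\sigma X_t^\alpha\,dW_t,\qquad X_0=x>0,
\end{equation}
where $W$ is a standard Brownian motion, $\alpha>1$, and $b$ is a locally
Lipschitz function satisfying $b(y)\le B_1y-B_2y^{2\alpha-1}+b(0)$.

For superlinear coefficients, Hutzenthaler, Jentzen and Kloeden~\cite{HJK}
showed that the moments of the Euler--Maruyama scheme can diverge. Milstein and
Tretyakov~\cite{MT} proposed to discard the approximate trajectories that leave
a large ball. Bossy, Jabir and Mart\'inez~\cite{BJM} introduced for
\eqref{eq:SDE} an exponential Euler scheme, which stays positive and has the
same range of moment bounds as $X$, and they proved that its weak error is of
order one. The strong error was studied later by Bossy and
Mart\'inez~\cite{BM}. General weak convergence theorems for superlinear SDEs
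have since been obtained by Wang, Zhao and Zhang~\cite{WZZ,ZWZ} and by
Chak~\cite{Chak}. They concern equations posed on the whole space and, like
\cite{BJM}, they rely on moment bounds for derivatives of the stochastic flow.

\subsubsection*{Weak convergence and regularity of the Kolmogorov PDE}

The proof in \cite{BJM}, which is the only one we know for this scheme, extends
a method of Bossy and Diop~\cite{BD}. The Feynman--Kac formula is differentiated
four times, and each differentiation is followed by a Girsanov transform that
removes the derivative of the flow. This calls for exponential moments, for
convergence estimates on the difference quotients of the flow, and for moments
of four auxiliary SDEs.

Here we differentiate in time instead. Let $P_t$ and $L$ be the semigroup and
the generator of \eqref{eq:SDE}, and let $f$ be the test function. The function
$u=P_tf$ satisfies
\begin{equation}\label{eq:idea}
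Lu=P_tLf,\qquad L^2u=P_tL^2f,
\end{equation}
and the right-hand sides are bounded by moments of $X$. In dimension one,
\eqref{eq:idea} is a pair of ordinary differential equations, from which the
bounds on $u',\dots,u^{(4)}$ can be read off. These bounds may blow up like an
unspecified power at the origin. We absorb this with the Lyapunov function
$(y^p+y^{-k})\wedge\Delta t^{-2}$, which dominates the one-step error and is
stable under the scheme for every large $k$.

Our main result, Proposition~\ref{prop:main}, contains the theorem of
\cite{BJM} (see Corollary~\ref{cor:BJM}). It asks for two derivatives of $b$
instead of four, and for fewer moments. It needs no dissipativity condition on
$b'$, no restriction on the order of the singularities at the origin, and no
additional hypothesis when $b(0)>0$.

The ingredients have precedents. The closest is the work of Galkin and
Remizov~\cite[Section~4]{GR}, who estimate derivatives through powers of a
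second-order operator in order to obtain rates for Chernoff approximations of
parabolic equations on $\RR$ with bounded coefficients. We carry this idea over
to coefficients that degenerate at zero and are superlinear at infinity.
Lemma~\ref{lem:commute} follows Dynkin's classical identification of the
generator of a one-dimensional diffusion~\cite{Dynkin}, and
Lemma~\ref{lem:Landau} is a local form of Landau's inequality~\cite{Landau}. Our
truncation plays the role of the rejection rule of \cite{MT} and of the stopping
arguments of \cite{BM}, but it leaves the scheme unchanged. No result of these
works is assumed. We use only It\^o calculus and the standard theory of SDEs
with Lipschitz coefficients.

The paper is organized as follows. Section~\ref{sec:wellposed} gives the moment
bounds for $X$. Section~\ref{sec:scheme} recalls the scheme and states the main
result, which is applied to an explicit model in Section~\ref{sec:model}. The
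Kolmogorov PDE is analyzed in Section~\ref{sec:PDE}, and the weak error is
estimated in Section~\ref{sec:proof}.

\subsection{Notation}

The horizon $T>0$ is fixed and the time step is $h=\Delta t=T/N$, with $N\ge1$.
Constants $C$ may change from line to line. They never depend on $h$ or on the
initial condition. We set
\[
m=2(\alpha-1),\qquad a(y)=\tfrac{\sigma^2}{2}y^{2\alpha},\qquad Lg=ag''+bg'.
\]
All functions of the space variable are considered on $(0,\infty)$, and $C^4_b$
is the set of $C^4$ functions that are bounded together with their first four
derivatives.

For $r\ge0$, we write $g\in\Gg_r$ if there exist $C,k>0$ such that
\[
|g(y)|\le C\,(y^r+y^{-k})\qquad\text{for all }y>0.
\]
Thus only the exponent at infinity is recorded. A family of functions is in
$\Gg_r$ \emph{uniformly} if one pair $(C,k)$ serves for all its members. We
often use that $y^s\le y^r+y^{-k}$ for $-k\le s\le r$. The classes $\Gg_r$ are
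vector spaces that increase with $r$, and they obey the following rules, also in
the uniform sense:
\begin{equation}\label{eq:rules}
\Gg_r\cdot\Gg_s\subset\Gg_{r+s},\qquad
\tfrac1a\,\Gg_{r+2\alpha}\subset\Gg_r,\qquad
g\in\Gg_r\ \Longrightarrow\ \Big(y\mapsto\sup_{[y,y+1]}|g|\Big)\in\Gg_r .
\end{equation}

\section{Wellposedness and moments for the SDE \eqref{eq:SDE}}
\label{sec:wellposed}

The first three hypotheses are the standing assumptions H1--H3 of \cite{BJM}.

\begin{hyp}\label{A1}
$\alpha>1$, $\sigma>0$, and the initial condition $x>0$ is deterministic.
\end{hyp}
\begin{hyp}\label{A2}
$b(0)\ge0$, and $|b(y)-b(z)|\le C(1+y^m+z^m)|y-z|$ for all $y,z\ge0$.
\end{hyp}
\begin{hyp}\label{A3}
There are $B_1,B_2\ge0$ such that $b(y)\le B_1y-B_2y^{2\alpha-1}+b(0)$ for all
$y\ge0$.
\end{hyp}

From now on,
\[
p=1+\tfrac{2B_2}{\sigma^2},\qquad V_k(y)=y^p+y^{-k}\ \ge 1\qquad(k\ge m).
\]
The next statement is an instance of Khasminskii's Lyapunov method~\cite{Kh}.
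Its proof is given in Appendix~\ref{app}.

\begin{prop}\label{prop:moments}
Assume \ref{A1}--\ref{A3}. Then \eqref{eq:SDE} has a unique positive strong
solution $X=X^x$. It is a time-homogeneous Markov process, and $x\mapsto X^x_t$
is continuous in probability. For each $k\ge m$ there is a constant $C$ such
that, for all $t\ge0$ and all stopping times $\tau\le t$,
\begin{equation}\label{eq:moments}
\EE[V_k(X^x_\tau)]\le e^{Ct}\,V_k(x).
\end{equation}
\end{prop}

We write $P_tg(x)=\EE[g(X^x_t)]$.

\begin{lem}\label{lem:Pt}
Assume \ref{A1}--\ref{A3}, and let $g\in\Gg_r$ be continuous, with $0<r<p$. Then
the variables $g(X^x_\tau)$, for $x$ in a compact subset of $(0,\infty)$ and
stopping times $\tau\le t$, are uniformly integrable. Moreover, $P_tg$ is
continuous, and it is in $\Gg_r$ uniformly for $t$ in bounded intervals.
\end{lem}

\begin{proof}
For $k$ large, $|g|^{p/r}\le CV_k$. By \eqref{eq:moments}, the variables are
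bounded in $L^{p/r}$, hence uniformly integrable. The continuity of $P_tg$ then
follows from the continuity in probability of $x\mapsto X_t^x$. Jensen's
inequality gives $|P_tg|\le Ce^{Ct}V_k^{r/p}$, and $V_k^{r/p}\in\Gg_r$.
\end{proof}

\section{The exponential Euler scheme and its rate of convergence}
\label{sec:scheme}

Set $\lambda(y)=\frac{b(y)-b(0)}{y}$ and $\nu(y)=\sigma y^{\alpha-1}$.
Hypotheses \ref{A2} and \ref{A3} give
\begin{equation}\label{eq:coeff}
|\lambda(y)|+\nu(y)^2\le C(1+y^m),\qquad
\lambda(y)+\tfrac{p-1}{2}\,\nu(y)^2\le B_1 .
\end{equation}
With $t_n=nh$, the scheme of \cite{BJM} is defined by $\Xb_0=x$ and
\begin{equation}\label{eq:scheme}
\Xb_{t_{n+1}}=b(0)h+\Xb_{t_n}\exp\Big\{\nu(\Xb_{t_n})(W_{t_{n+1}}-W_{t_n})
+\big(\lambda-\tfrac12\nu^2\big)(\Xb_{t_n})\,h\Big\}.
\end{equation}
It is a Markov chain on $(0,\infty)$, with transition operator
\[
Qg(x)=\EE[g(b(0)h+Y_h)],\qquad
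Y_t=x\exp\big\{\nu(x)W_t+\big(\lambda-\tfrac12\nu^2\big)(x)\,t\big\}.
\]
The geometric Brownian motion $Y$ has the moments
\begin{equation}\label{eq:GBM}
\EE[Y_t^s]=x^s\exp\big\{s\big(\lambda(x)+\tfrac{s-1}{2}\nu(x)^2\big)t\big\},
\qquad s\in\RR .
\end{equation}
Suppose that $p\ge2m$ and $h^2V_k(x)\le1$. Since $1\vee x^{2m}\le V_k(x)$, we
have $h\le1$ and $hx^m\le1$. By \eqref{eq:coeff} and \eqref{eq:GBM}, we get
\begin{equation}\label{eq:small}
h(1+x^m)\le2\qquad\text{and}\qquad
\EE[Y_t^s]\le C_s\,x^s\quad\text{for all }s\in\RR,\ t\in[0,h].
\end{equation}
This suggests truncating $V_k$ at the level $h^{-2}$.

\begin{lem}\label{lem:stable}
Assume \ref{A1}--\ref{A3} and $p\ge2m$. Let $k\ge m$ and $U=V_k\wedge h^{-2}$.
Then $QU\le(1+Ch)U$.
\end{lem}

\begin{proof}
If $h^2V_k(x)>1$, then $QU(x)\le h^{-2}=U(x)$. Otherwise $U(x)=V_k(x)$ and
\eqref{eq:small} holds. By \eqref{eq:coeff} and \eqref{eq:GBM}, with Minkowski's
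inequality in the first line,
\begin{align*}
\EE[(b(0)h+Y_h)^p]&\le\big(b(0)h+xe^{B_1h}\big)^p\le x^p+Ch(1+x)^p,\\
\EE[(b(0)h+Y_h)^{-k}]&\le\EE[Y_h^{-k}]\le x^{-k}e^{Ch(1+x^m)}
\le x^{-k}+Ch\,(x^{-k}+x^{m-k}).
\end{align*}
Adding the two lines yields $QU(x)\le QV_k(x)\le(1+Ch)V_k(x)$.
\end{proof}

\subsection{Main results}

One further hypothesis is needed for the rate.

\begin{hyp}\label{A4}
The drift $b$ is of class $C^2$ on $(0,\infty)$, and there is $\gamma\ge2\alpha$
such that
\[
b''\in\Gg_\gamma\qquad\text{and}\qquad p>2\alpha+\gamma .
\]
\end{hyp}

In particular, \ref{A4} implies $p>4\alpha>2m$.

\begin{prop}\label{prop:main}
Assume \ref{A1}--\ref{A4} and let $f\in C^4_b$. There exist $C$ and $k$,
independent of $x$ and $\Delta t$, such that the solution $X$ to \eqref{eq:SDE}
and the scheme \eqref{eq:scheme} satisfy
\[
\big|\EE[f(X_T)]-\EE[f(\Xb_T)]\big|\le C\,(x^p+x^{-k})\,\Delta t .
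\]
\end{prop}

\begin{cor}[{\cite[Proposition~3.3]{BJM}}]\label{cor:BJM}
Under Hypotheses H1, H2$'$, H3$'$, H4 and H5 of \cite{BJM}, for every
$f\in C^4_b$, the weak error $|\EE[f(X_T)]-\EE[f(\Xb_T)]|$ is $O(\Delta t)$.
\end{cor}

\begin{proof}
Hypotheses H1, H2$'$ and H3$'$ contain \ref{A1}--\ref{A3}. Hypothesis H2$'$ also
requires that $b\in C^4$ and that, for some exponents
$\overline\gamma_{(2)},\underline\gamma_{(2)}\ge0$,
\[
|b''(y)-b''(z)|\le C\big(1+y^{\overline\gamma_{(2)}}+z^{\overline\gamma_{(2)}}
+y^{-\underline\gamma_{(2)}}+z^{-\underline\gamma_{(2)}}\big)|y-z| .
\]
Taking $z=1$ shows that $b''\in\Gg_\gamma$ for
$\gamma=2\alpha\vee(\overline\gamma_{(2)}+1)$. Whether or not $b(0)$ vanishes,
H5 implies
\[
B_2\ge3\sigma^2\alpha+\tfrac{\sigma^2}{2}(2\beta-1)
\qquad\text{for a number }\beta\ge3(\overline\gamma_{(2)}+1).
\]
Hence $p\ge6\alpha+6(\overline\gamma_{(2)}+1)>2\alpha+\gamma$. So \ref{A4} holds
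and Proposition~\ref{prop:main} applies.
\end{proof}

\section{An explicit model}\label{sec:model}

The numerical experiments of \cite[Section~4]{BJM} concern the drift
$b(y)=B_0+B_1y-B_2y^{2\alpha-1}$, with $B_0,B_1,B_2\ge0$. Here $b''$ is a
multiple of $y^{2\alpha-3}$, so we may take $\gamma=2\alpha$, and
Proposition~\ref{prop:main} reads as follows.

\begin{cor}
For this drift, any $\alpha>1$ and any $f\in C_b^4$, the weak error is
$O(\Delta t)$ as soon as $p>4\alpha$, that is,
$B_2>\frac{\sigma^2}{2}(4\alpha-1)$.
\end{cor}

The corresponding result \cite[Corollary~4.1]{BJM} requires more than
$B_2>3\sigma^2\alpha$, and also $\alpha>\frac32$ when $B_0>0$. The four cases
tested in that section compare as follows.
\begin{center}
\begin{tabular}{clcccc}
\toprule
Case & $(B_0,B_1,B_2,\sigma,\alpha)$ & $p$ & $4\alpha$
& covered in \cite{BJM} & covered here\\
\midrule
1 & $(0,0,2,1/10,3/2)$ & 401 & 6 & yes & yes\\
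2 & $(0,0,3,1,5/4)$ & 7 & 5 & no & yes\\
3 & $(0,0,1,1,3/2)$ & 3 & 6 & no & no\\
4 & $(1,1,2/5,1/10,3)$ & 81 & 12 & no & yes\\
\bottomrule
\end{tabular}
\end{center}

\section{Analysis of the Kolmogorov PDE related to \eqref{eq:SDE}}
\label{sec:PDE}

Up to time reversal, $P_tf$ is the solution to the backward Kolmogorov PDE with
terminal condition $f$. We need the following estimates on it.

\begin{prop}\label{prop:PDE}
Assume \ref{A1}--\ref{A4} and let $f\in C^4_b$. For $t\in[0,T]$, the function
$u=P_tf$ is of class $C^4$ and, uniformly in $t\in[0,T]$ and $h\in(0,T]$,
\[
u',\,u'',\,u^{(3)},\,u^{(4)}\in\Gg_{\gamma-2\alpha},\qquad
h^{-2}\,(P_hu-u-hLu)\in\Gg_{\gamma+2\alpha}.
\]
\end{prop}

The proof combines two lemmas. The first one establishes \eqref{eq:idea} without
assuming any smoothness of $u$. The second one converts a bound on $Lv$ into
bounds on $v'$ and $v''$.

\subsection{Interchanging generator and expectation}

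\begin{lem}\label{lem:commute}
Assume \ref{A1}--\ref{A3}. Let $g\in C^2$ be such that $g,Lg\in\Gg_r$, with
$0<r<p$. Then, for all $t\ge0$,
\begin{equation}\label{eq:Dynkin}
P_tg=g+\int_0^tP_sLg\,ds .
\end{equation}
Moreover, $P_tg\in C^2$ and $LP_tg=P_tLg$.
\end{lem}

\begin{proof}
Apply It\^o's formula to $g(X)$, stopped when $X$ leaves $(1/n,n)$, and let
$n\to\infty$ using the uniform integrability in Lemma~\ref{lem:Pt}. This gives
\eqref{eq:Dynkin}.

Fix $t$. By Lemma~\ref{lem:Pt}, $v=P_tg$ and $w=P_tLg$ are continuous and belong
to $\Gg_r$. By \eqref{eq:Dynkin} and the semigroup property,
$P_sv-v=\int_0^sP_\rho w\,d\rho$. The Markov property then shows that
\begin{equation}\label{eq:mart}
v(X_s)-\int_0^sw(X_\rho)\,d\rho,\qquad s\ge0,
\end{equation}
is a continuous martingale.

Let $I=[c,d]\subset(0,\infty)$ with $c<x<d$, and let $\tau$ be the first time
$X$ hits $\{c,d\}$. Since $a>0$, the equation $L\varphi=w$ is a first-order
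linear ODE for $\varphi'$ with continuous coefficients, so it has a $C^2$
solution on $(0,\infty)$. The homogeneous equation is solved by the constants
and by the strictly increasing function $y\mapsto\int_1^y\exp(-\int_1^z b/a)\,dz$.
We may therefore choose $\varphi$ equal to $v$ at $c$ and at $d$. In the same
way there is $\psi\in C^2$ with $L\psi=1$, and It\^o's formula gives
$\EE[s\wedge\tau]\le2\max_I|\psi|$ for all $s$. Hence $\tau<\infty$ almost
surely.

By It\^o's formula for $\varphi(X)$ and by \eqref{eq:mart}, the process
$(v-\varphi)(X_{s\wedge\tau})$ is a bounded martingale. It tends to $0$ as
$s\to\infty$, so $v(x)=\varphi(x)$. As $\varphi$ does not depend on $x\in(c,d)$,
we obtain $v\in C^2(c,d)$ and $Lv=w$ on $(c,d)$. The interval was arbitrary.
\end{proof}

\subsection{From the generator to the space derivatives}

\begin{lem}\label{lem:Landau}
Assume \ref{A1} and \ref{A2}, and let $r\ge0$. If $v\in C^2$, $v\in\Gg_r$ and
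$Lv\in\Gg_{r+2\alpha}$, then $v',v''\in\Gg_r$. The same holds uniformly for
families of functions.
\end{lem}

\begin{proof}
By \ref{A2}, there is $K\ge1$ such that $|b(y)|/a(y)\le K(1+y^{-2\alpha})$ for
all $y>0$. Fix $y$, set $\ell=\big(2K(1+y^{-2\alpha})\big)^{-1}\le\frac12$, and
let $\|\cdot\|$ be the supremum norm on $[y,y+\ell]$. Then
$\ell\,\|b/a\|\le\frac12$. By the mean value theorem, $|v'|\le2\|v\|/\ell$ at
some point of this interval. Since $v''=Lv/a-(b/a)v'$, it follows that
\[
\|v'\|\le\tfrac2\ell\|v\|+\ell\,\|v''\|
\le\tfrac2\ell\|v\|+\ell\,\|Lv/a\|+\tfrac12\|v'\| .
\]
Therefore
\[
|v'(y)|\le8K(1+y^{-2\alpha})\sup_{[y,y+1]}|v|+\sup_{[y,y+1]}|Lv/a| .
\]
By \eqref{eq:rules}, $v'\in\Gg_r$. As $b/a\in\Gg_0$, we also get
$v''=Lv/a-(b/a)v'\in\Gg_r$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:PDE}}

All memberships below are uniform in $t\in[0,T]$. We have
$a,a',a'',b,b'\in\Gg_{2\alpha}\subset\Gg_\gamma$ and $b''\in\Gg_\gamma$. For
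$g\in C^4$,
\begin{equation}\label{eq:diff}
\begin{aligned}
(Lg)'&=a\,g^{(3)}+(a'+b)\,g''+b'g',\\
(Lg)''&=a\,g^{(4)}+(2a'+b)\,g^{(3)}+(a''+2b')\,g''+b''g'.
\end{aligned}
\end{equation}

\paragraph{Estimates in time.}
Taking $g=f$, we see that $Lf\in C^2\cap\Gg_{2\alpha}$ and that
$(Lf)',(Lf)''\in\Gg_\gamma$. Thus $L^2f\in\Gg_{\gamma+2\alpha}$. Since
$\gamma+2\alpha<p$, Lemma~\ref{lem:commute} applies to both $f$ and $Lf$. So $u$
and $w=P_tLf$ are of class $C^2$ and, by Lemma~\ref{lem:Pt},
\begin{equation}\label{eq:uw}
Lu=w\in\Gg_{2\alpha},\qquad Lw=P_tL^2f\in\Gg_{\gamma+2\alpha}.
\end{equation}
Using \eqref{eq:Dynkin} for $f$ and then for $Lf$, we obtain
\[
P_hu-u-hLu=\int_0^h(h-s)\,P_{t+s}L^2f\,ds .
\]
With Lemma~\ref{lem:Pt} on $[0,2T]$, this proves the last assertion of the
proposition.

\paragraph{Estimates in space.}
The function $u$ is bounded by $\|f\|_\infty$. In view of \eqref{eq:uw},
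Lemma~\ref{lem:Landau} applies to $u$ with $r=0$, and to $w$ with $r=\gamma$. It
gives
\[
u',u''\in\Gg_0,\qquad w',w''\in\Gg_\gamma .
\]
Because $w,a,b\in C^2$, the identity $u''=(w-bu')/a$ shows first that $u\in C^3$
and then that $u\in C^4$. We can now take $g=u$ in \eqref{eq:diff}, so that the
left-hand sides are $w'$ and $w''$. The first line gives
$a\,u^{(3)}\in\Gg_\gamma$, whence $u^{(3)}\in\Gg_{\gamma-2\alpha}$. The second
line then gives $a\,u^{(4)}\in\Gg_\gamma$, whence
$u^{(4)}\in\Gg_{\gamma-2\alpha}$. \qed

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

Set $\theta=\gamma-2\alpha\ge0$. By Proposition~\ref{prop:PDE}, we can fix
$k\ge m$ such that all the functions $u=P_tf$, $t\in[0,T]$, satisfy
\begin{equation}\label{eq:ubounds}
|u^{(j)}(y)|\le C(y^\theta+y^{-k})\quad(0\le j\le4),\qquad
|P_hu-u-hLu|\le Ch^2V_k .
\end{equation}
Let $U=V_k\wedge h^{-2}$, as in Lemma~\ref{lem:stable}.

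\paragraph{The one-step error.}
We claim that, for all these $u$ and all $x>0$,
\begin{equation}\label{eq:local}
|Qu(x)-P_hu(x)|\le Ch^2\,U(x).
\end{equation}
If $h^2V_k(x)>1$, then $h^2U(x)=1$, and the left-hand side is at most
$2\|f\|_\infty$. Suppose now that $h^2V_k(x)\le1$, so that $U(x)=V_k(x)$ and
\eqref{eq:small} holds. With $x$ frozen, the pair $(b(0)s,Y_s)_{s\le h}$ has the
generator
\[
A=b(0)\,\partial_z+\lambda(x)\,y\,\partial_y+\tfrac12\nu(x)^2y^2\,\partial_y^2 .
\]
For $0\le z\le b(0)$ and $y>0$, let $F(z,y)=u(z+y)$. Then $AF(0,x)=Lu(x)$. Two
applications of It\^o's formula give
\begin{equation}\label{eq:Ito2}
Qu(x)=u(x)+hLu(x)+\int_0^h(h-s)\,\EE\big[A^2F(b(0)s,Y_s)\big]\,ds .
\end{equation}
The stochastic integrals are centered, because their integrands are bounded by
polynomials in $Y$ and $1/Y$.

The function $A^2F$ is a finite sum of terms $c\,y^iu^{(j)}(z+y)$ with
$0\le i\le j\le4$. Each $c$ is a numerical constant times a product of two of
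the numbers $b(0)$, $\lambda(x)$, $\nu(x)^2$. Since $y\le z+y\le y+b(0)$, the
bounds \eqref{eq:coeff} and \eqref{eq:ubounds} yield
\[
|A^2F(z,y)|\le C(1+x^m)^2\,(y^{\theta+4}+y^{-k}).
\]
By \eqref{eq:small}, for $s\le h$,
\[
\EE\big[|A^2F(b(0)s,Y_s)|\big]\le C(1+x^m)^2\,(x^{\theta+4}+x^{-k})\le CV_k(x),
\]
since the largest exponent is $2m+\theta+4=2\alpha+\gamma<p$. Comparing
\eqref{eq:Ito2} with the second bound in \eqref{eq:ubounds} proves
\eqref{eq:local}.

\paragraph{Summing the errors.}
We have $\EE[f(\Xb_T)]=Q^Nf(x)$ and $\EE[f(X_T)]=P_Tf(x)$, and
\[
Q^Nf-P_Tf=\sum_{n=0}^{N-1}Q^n\,(Q-P_h)\,P_{T-t_{n+1}}f .
\]
The operator $Q$ is positive, so \eqref{eq:local} and Lemma~\ref{lem:stable} give
\[
|Q^Nf-P_Tf|\le Ch^2\sum_{n=0}^{N-1}Q^nU\le Ch^2N(1+Ch)^N\,U
\le CTe^{CT}\,V_k\;h .
\]
This is the announced estimate. \qed

\appendix
\section{Proof of Proposition \ref{prop:moments}}\label{app}

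Since $b(y)=b(0)+y\lambda(y)$ and $b(0)\ge0$, the bounds \eqref{eq:coeff} give
\begin{align*}
L(y^p)&=p\,b(0)\,y^{p-1}+p\big(\lambda+\tfrac{p-1}{2}\nu^2\big)y^p
\le C(y^{p-1}+y^p),\\
L(y^{-k})&=-k\,b(0)\,y^{-k-1}+k\big(-\lambda+\tfrac{k+1}{2}\nu^2\big)y^{-k}
\le C(y^{-k}+y^{m-k}).
\end{align*}
Hence $LV_k\le CV_k$.

For $n>x\vee x^{-1}$, extend the coefficients of \eqref{eq:SDE} from $[1/n,n]$
to Lipschitz functions on $\RR$. The resulting SDE has a unique strong solution
$X^{n,x}$, which is a time-homogeneous Markov process and is $L^2$-continuous in
$x$ (see e.g.\ \cite[Chapter~5]{KS}). Up to the exit time $\tau_n$ from
$(1/n,n)$, it coincides with $X^{n+1,x}$ and with any solution to
\eqref{eq:SDE}. This defines $X^x$ uniquely up to time $\lim_n\tau_n$. By
It\^o's formula, $e^{-C(s\wedge\tau_n)}V_k(X^x_{s\wedge\tau_n})$ is a
supermartingale. For every stopping time $\tau\le t$, we thus have
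\[
\EE[V_k(X^x_{\tau\wedge\tau_n})]\le e^{Ct}V_k(x),
\qquad\text{and in particular}\qquad
\PP(\tau_n\le t)\le e^{Ct}V_k(x)\,n^{-(p\wedge k)} .
\]
So $\tau_n\to\infty$ almost surely, and Fatou's lemma gives \eqref{eq:moments}.
The second bound also shows that the probability that $X^x$ and $X^{n,x}$ differ
on $[0,t]$ tends to $0$, locally uniformly in $x$. The continuity in probability
and the Markov property therefore pass from $X^{n,x}$ to $X^x$. \qed

\end{document}
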